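# Black hole flares as dark matter chronometers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scattering on dark matter (DM) shortens the life of relativistic electrons near a black hole. We show that it sets a maximum delay between the light curves of a synchrotron flare at two wavelengths, whatever the magnetic field, electron density and heating power. We bound this delay analytically from the full collision integral and apply the result to JWST observations of Sgr A*. For a DM spike at the normalization limit set by stellar orbits, the heavy-mediator DM–electron cross section must be below $1.7\times10^{-40}\,\mathrm{cm^2}$ at $m_\chi=7$ keV. Between 5 keV and 1 MeV the limits are one to two orders of magnitude stronger than the recent bound from the M87* accretion flow. Between 3 and 45 keV they also lie below the lowest cross section reached by solar reflection.

## Introduction

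The cosmic density of DM is well measured [1], but its mass and couplings are unknown. Electron recoils extend direct detection down to the MeV scale [2]. Lighter particles are sought after they have been accelerated by the Sun [3–5], cosmic rays [6,7] or blazar jets [8,9]. For a heavy mediator, solar reflection now reaches $3.4\times10^{-39}\,\mathrm{cm^2}$ [5].

The same collisions also act on ordinary matter. They cool cosmic rays [10,11] and affect gas clouds and stars at the Galactic Center [12,13]. Ding, Song and Zhang [14] recently used the thermal electrons around M87* as a bolometer. Assuming a DM spike, they excluded heavy-mediator cross sections above about $10^{-38}\,\mathrm{cm^2}$ at 1 keV, with weaker limits at larger masses. They also suggested a similar spectral analysis of Sgr A*. Their limit holds the flow parameters at the values fitted without DM, although extra heating could offset extra cooling.

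A measurement of the electron lifetime avoids this degeneracy. Infrared flares of Sgr A* orbit at about $9r_g$, where $r_g=GM_{\rm BH}$ [15]. JWST has found that they redden with time, so that long wavelengths lag short ones [16,17]. Their electrons have Lorentz factors of several hundred, and a contact interaction grows rapidly with energy.

In this Letter we turn that lag into a limit on DM scattering. A strong magnetic field cools the electrons quickly. A weak field requires more energetic electrons to emit at the same wavelength, and DM removes those quickly. The lag therefore has a maximum. This reasoning adapts the maximum-lifetime argument of van der Laan and Perola for radio galaxies [18]. The new difficulty is that one DM collision can remove most of an electron's energy, so the losses are not continuous. We treat these collisions without a continuous-loss approximation. All numbers follow from closed-form expressions and published measurements, and we set $\hbar=c=1$.

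## Modeling of the flare and time lag

We use the type of one-zone model fitted to the JWST flares [16,17]. Isotropic electrons are injected with a fixed spectrum $Q(\gamma)$ and an arbitrary time profile $f(t)$. They then cool in a constant field $B$ without reacceleration:

$$
\partial_t n=-\mathcal Ln+Q(\gamma)f(t),\qquad \mathcal Ln=-\partial_\gamma(aB^2\gamma^2n)+\mathcal Cn. \tag{1}
$$

Here $a=1.292\times10^{-9}\,\mathrm{s^{-1}G^{-2}}$, and $\mathcal C$ is the DM collision operator.

Let $N=\mathcal L^{-1}Q$ be the time-integrated electron spectrum. The mean age of electrons at $\gamma$, and the lag between light-curve centroids at frequencies $\nu_1<\nu_2$, are

$$
\bar t(\gamma)=\frac{\mathcal L^{-1}N}{N},\qquad \Delta t=\langle\bar t\rangle_{\nu_1}-\langle\bar t\rangle_{\nu_2}. \tag{2}
$$

The averages are weighted by synchrotron emission. The injection history and normalization cancel, and the shape of $N$ is constrained by the observed spectrum. We take $N\propto\gamma^{-3}$, or $F_\nu\propto\nu^{-1}$. The observed flare indices are about 0.5–1 [16,17,19]; the dependence on this choice is mild (Sec. S1).

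We use the MIRI bands at 19.3 and 5.3 μm. Define $\gamma_1=(\nu_1/\kappa B)^{1/2}$, with $\kappa=4.20\times10^6\,\mathrm{Hz/G}$. Without DM, Eq. (2) gives

$$
\Delta t=\frac{0.466}{2aB^2\gamma_1}=160\,\mathrm s\left(\frac{70\,\mathrm G}{B}\right)^{3/2}. \tag{3}
$$

Reference [16] inferred $B\simeq40$–$70$ G from the cooling of the flare of 2024 April 6. We read this result as a timescale, $\Delta t\simeq160$–$370$ s, and adopt the shorter value. This is a recast of a published fit, so we assign no confidence level to our limits. Section S1 checks the adopted lag against the measured color change and the NIRCam delays.

## Dark matter-induced electron aging

We take the benchmark of Ref. [14], Dirac DM coupled to a vector mediator,

$$
\mathcal L_{\rm int}=(g_\chi\bar\chi\gamma^\mu\chi+g_e\bar e\gamma^\mu e)A'_\mu,\qquad \bar\sigma_{\chi e}=\frac{\mu_{\chi e}^2g_\chi^2g_e^2}{\pi m_{A'}^4},
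$$

where $\mu_{\chi e}$ is the reduced mass and $m_{A'}\gg\alpha_{\rm em}m_e$. An electron of energy $E=\gamma m_e\gg m_e$ loses a fraction $y$ of its energy to DM at rest at the rate

$$
\frac{d\Gamma}{dy}=\Gamma_0\gamma\,\frac{1+(1-y)^2-2y/x}{(1+zy)^2},\qquad 0<y<y_m=\frac{x}{1+x}, \tag{4}
$$

$$
\Gamma_0=\frac{\rho_\chi\bar\sigma_{\chi e}m_e}{4\mu_{\chi e}^2},\qquad x=\frac{2m_\chi E}{m_e^2+m_\chi^2},\qquad z=\frac{2m_\chi E}{m_{A'}^2}. \tag{5}
$$

The ratio $\eta=z/x$ is independent of energy, and a heavy mediator corresponds to $z,\eta\to0$. We neglect orbital motion and gravitational redshift, which give corrections of tens of percent at $9r_g$.

Our central result is a bound on the mean age, proved in Sec. S3. For every $B$, $\Gamma_0$ and $m_\chi$, and for $\eta<0.09$,

$$
\bar t(\gamma)\le\frac{1+\frac65\left(2x^{-1}+x^{-2}\right)+2z+z^2}{\gamma\left[2aB^2+\left(\frac45-8.2\eta\right)\Gamma_0\right]}. \tag{6}
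$$

For a heavy mediator we also have

$$
\bar t(\gamma)\ge\frac{1}{\gamma\left[2aB^2+\frac45\Gamma_0\right]}. \tag{7}
$$

Apply Eq. (6) at $\nu_1$ and Eq. (7) at $\nu_2$. With $x_1=x(\gamma_1)$, the heavy-mediator lag obeys

$$
\Delta t\le\frac{0.466+2.81x_1^{-1}+1.93x_1^{-2}}{\gamma_1\left[2aB^2+\frac45\Gamma_0\right]}. \tag{8}
$$

This becomes an equality as $x_1\to\infty$. Since $\gamma_1\propto B^{-1/2}$, the right side vanishes for both small and large $B$.

Let $B_0$ be the field that reproduces the lag without DM. For $x_1\gg1$, maximizing over the true field gives

$$
\tfrac45\Gamma_0\le2a\max_B\left(B_0^{3/2}B^{1/2}-B^2\right)=\frac{6aB_0^2}{4^{4/3}}. \tag{9}
$$

At finite $x_1$ the maximum increases by a factor $K$, computed in Sec. S4. The result is

$$
\boxed{\rho_\chi\bar\sigma_{\chi e}\le1.95\times10^{-24}\,\frac{\mathrm{GeV}}{\mathrm{cm}}\;K\left(\frac{\mu_{\chi e}}{\mathrm{keV}}\right)^2\left(\frac{160\,\mathrm s}{\Delta t}\right)^{4/3}.} \tag{10}
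$$

No accretion rate, heating fraction, source size or field strength appears. Escape or adiabatic losses would preserve Eq. (6) but not Eq. (7). Allowing for them replaces 0.466 by 0.979 in Eq. (8), which weakens Eq. (9) by a factor of 2.7.

## Constraints on dark matter

To convert Eq. (10) into a cross section, we use the same $r^{-7/3}$ spike shape [20] as Ref. [14]. We normalize it to the $1\sigma$ upper limit of $1200M_\odot$ on extended mass inside the orbit of S2 [21], whose apocenter is $9.4\times10^{-3}$ pc:

$$
\rho_\chi=5.4\times10^4\left(\frac{r}{\mathrm{pc}}\right)^{-7/3}\mathrm{GeV\,cm^{-3}}. \tag{11}
$$

For $M_{\rm BH}=4.3\times10^6M_\odot$, this gives $1.3\times10^{18}\,\mathrm{GeV\,cm^{-3}}$ at $9r_g$.

Light fermions cannot reach this density [22]. Bound particles at $9r_g$ have $p^2<2m_\chi^2/7$. Two spin states therefore allow at most

$$
\rho_\chi=\frac{m_\chi p^3}{3\pi^2}=6.7\times10^{14}\left(\frac{m_\chi}{\mathrm{keV}}\right)^4\mathrm{GeV\,cm^{-3}}. \tag{12}
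$$

We use the smaller of Eqs. (11) and (12), which cross at 6.6 keV.

**Table I.** Heavy-mediator upper limits on $\bar\sigma_{\chi e}$, in cm². The M87* column is our estimate, obtained by rescaling the 1 keV value quoted in Ref. [14] (Sec. S4). The gain refers to the adopted lag of 160 s.

| $m_\chi$ (keV) | $\Delta t=160$ s | $\Delta t=370$ s | M87* | Gain |
|---|---|---|---|---|
| 3 | $2.4\times10^{-39}$ | $4.7\times10^{-40}$ | $1.2\times10^{-38}$ | 5 |
| 5 | $3.7\times10^{-40}$ | $9.1\times10^{-41}$ | $1.5\times10^{-38}$ | 40 |
| 7 | $1.7\times10^{-40}$ | $4.4\times10^{-41}$ | $1.7\times10^{-38}$ | 100 |
| 10 | $2.6\times10^{-40}$ | $7.3\times10^{-41}$ | $2\times10^{-38}$ | 80 |
| 30 | $1.5\times10^{-39}$ | $4.5\times10^{-40}$ | $5\times10^{-38}$ | 35 |
| 100 | $1.1\times10^{-38}$ | $3.6\times10^{-39}$ | $2\times10^{-37}$ | 20 |
| 1000 | $1.8\times10^{-37}$ | $5.7\times10^{-38}$ | $2.5\times10^{-36}$ | 14 |

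Table I gives the limits. The improvement near 7 keV does not rely on our rescaling: the limit there is 60 times below even the 1 keV value of Ref. [14]. From 3 to 45 keV the limits are also below the best value that solar reflection attains at any mass [4,5].

Blazar-boosted DM can give stronger limits in the formal contact limit [9]. That analysis uses mediators of order 10 GeV to reach this limit, and places the jet electrons in the innermost spike. We therefore also compare at a finite mediator mass. Equation (6) alone gives, for any $B\ge0.2$ G,

$$
\bar\sigma_{\chi e}\le6.6\times10^{-40}\,\mathrm{cm^2},\quad g_\chi g_e\le3.0\times10^{-6}\qquad(m_\chi=7\,\mathrm{keV},\ m_{A'}=3\,\mathrm{MeV}). \tag{13}
$$

This cross section is about 25 times below the M87* limit. At this coupling, the blazar signal in Super-Kamiokande is below the experimental limit even if the jet electrons give all their energy to DM. Cosmic-ray boosting is also insensitive (Sec. S4). To our knowledge, Eq. (13) is the strongest limit at these masses from electron scattering on present-day DM.

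The main uncertainty is the density, since the limits scale as $1/\rho_\chi$. Equation (11) is an allowed benchmark, and no spike has been detected. Reference [23] finds that the inner spike of Sgr A* survives stellar heating and past inspirals, whereas Refs. [24,25] find substantial depletion. The normalization used in Ref. [23] is 36 times lower than ours and still gives a gain of about three at 3–7 keV. The gain disappears below $\rho_\chi\simeq10^{16}\,\mathrm{GeV\,cm^{-3}}$.

Like Ref. [14], we omit DM self-scattering and the smooth suppression from capture by the hole. For a nonrotating hole [26], the common approximation $(1-4r_g/r)^3$ would reduce Eq. (11) by a factor of six at $9r_g$.

We do not improve the M87* limit for a light mediator, or for Dirac DM below about 2 keV. Our comparison also excludes bounds that use a proton coupling or the production of dark particles. Stellar and cosmological production bounds are much stronger in minimal models [27], and apply equally to the parameter space of Ref. [14].

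## Conclusions and prospects

The delay between two infrared light curves limits DM scattering near a black hole without a model of the accretion flow. For the spike in Eq. (11), existing JWST results lower the heavy-mediator limit from accretion flows by up to two orders of magnitude.

Equation (6) applies to any flare that satisfies our assumptions, so the longest reliable lag gives the best limit. A likelihood fit of Eq. (1) to the light curves would supply a confidence level and test the assumption of a fixed injection spectrum. Simultaneous astrometry would fix the radius of the same flare whose lag is measured.

## References

[1] Planck Collaboration, arXiv:1807.06209.
[2] R. Essig, J. Mardon and T. Volansky, arXiv:1108.5383.
[3] H. An, M. Pospelov, J. Pradler and A. Ritz, arXiv:1708.03642.
[4] PandaX Collaboration, arXiv:2412.19970.
[5] XENON Collaboration, arXiv:2512.19592.
[6] Y. Ema, F. Sala and R. Sato, arXiv:1811.00520.
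[7] D. Bardhan et al., arXiv:2208.09405.
[8] A. Granelli, P. Ullio and J.-W. Wang, arXiv:2202.07598.
[9] S. Bhowmick, D. Ghosh and D. Sachdeva, arXiv:2301.00209.
[10] C. Cappiello, K. Ng and J. Beacom, arXiv:1810.07705.
[11] G. Herrera and K. Murase, arXiv:2307.09460.
[12] J. Acevedo, A. Reilly and L. Santos-Olmsted, arXiv:2510.01320.
[13] S. Meighen-Berger et al., arXiv:2607.00840.
[14] R. Ding, N. Song and C. Zhang, arXiv:2611.34172.
[15] GRAVITY Collaboration, Astron. Astrophys. 677, L10 (2023).
[16] S. von Fellenberg et al., arXiv:2501.07415.
[17] F. Yusef-Zadeh et al., arXiv:2501.04096.
[18] H. van der Laan and G. Perola, Astron. Astrophys. 3, 468 (1969).
[19] J. Michail et al., arXiv:2511.14836.
[20] P. Gondolo and J. Silk, Phys. Rev. Lett. 83, 1719 (1999).
[21] GRAVITY Collaboration, arXiv:2409.12261.
[22] S. Tremaine and J. Gunn, Phys. Rev. Lett. 42, 407 (1979).
[23] T. Karydas, F. Scarcella, B. Kavanagh and G. Bertone, arXiv:2606.13761.
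[24] C. Sharpe et al., arXiv:2603.28866.
[25] G. Herrera et al., arXiv:2605.01023.
[26] L. Sadeghian, F. Ferrer and C. Will, arXiv:1305.2619.
[27] S. Knapen, T. Lin and K. Zurek, arXiv:1709.07882.
[28] G. Rybicki and A. Lightman, *Radiative Processes in Astrophysics* (Wiley, 1979), Ch. 6.
[29] C. Kachulis et al. (Super-Kamiokande), arXiv:1711.05278.

---

# Supplemental Material

Here we derive the lag formula and collision rate, prove the age bounds, and evaluate the limits.

## S1. Flare modeling of Sgr A*: lag and spectrum

### S1.1 Centroids and synchrotron moments

The response of Eq. (1) to an impulse is $e^{-t\mathcal L}Q$. Its time integral is $N=\mathcal L^{-1}Q$, and its first time moment is $\mathcal L^{-2}Q=\mathcal L^{-1}N$. A light curve is the convolution of $f$ with the emission from this response. Centroids add under convolution, so the centroid of $f$ cancels between bands. This proves Eq. (2).

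An electron at pitch angle $\alpha$ emits in proportion to $\sin\alpha\,F(\nu/\kappa B\gamma^2\sin\alpha)$. The synchrotron function has moments [28]

$$
I_p=\int_0^\infty q^pF(q)\,dq=\frac{2^{p+1}}{p+2}\,\Gamma\!\left(\frac p2+\frac73\right)\Gamma\!\left(\frac p2+\frac23\right).
$$

For $N\propto\gamma^{-3}$, a change of variable gives

$$
\langle\gamma^{-n}\rangle_\nu=C_n\left(\frac{\kappa B}{\nu}\right)^{n/2},\qquad C_n=\frac{I_{n/2}}{I_0}\,\frac{\overline{\sin^{2+n/2}\alpha}}{\overline{\sin^2\alpha}},
$$

where bars denote isotropic averages. The values we need are

$$
(C_{-1},C_1,C_2,C_3)=(1.39,\ 0.979,\ 1.169,\ 1.612).
$$

The coefficients in Eq. (8) are $C_1[1-(5.3/19.3)^{1/2}]$, $12C_2/5$ and $6C_3/5$.

### S1.2 Checks on the observational input

Reference [16] finds a Gaussian injection width $\sigma_t=11.7$ min. The spectral index reddens by $0.4\pm0.1$ during a 20 min phase that follows a 10 min rise. Two Gaussian light curves offset by $\Delta t$ obey $d\ln(F_1/F_2)/dt=\Delta t/\sigma_t^2$, and achromatic Doppler modulation cancels in this ratio. Spreading the central color change over 20–30 min gives the estimate $\Delta t\simeq140$–$210$ s, consistent with the adopted value.

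Independently, NIRCam cross-correlations give lags of 3–40 s between 4.8 and 2.1 μm [17]. Treated as a centroid lag, the longest corresponds to $B_0\simeq89$ G. Using it would weaken Eq. (9) by a factor of 1.6.

For $N\propto\gamma^{-s}$, a heavy mediator and $x\gg1$, Eq. (S3) below gives the exact age

$$
\bar t=\frac{1}{\gamma\left[(s-1)aB^2+\left(\frac43-\frac1s-\frac1{s+2}\right)\Gamma_0\right]}.
$$

The resulting limit on $\Gamma_0/aB_0^2$ is 0.81, 1.18 and 1.55 for $s=2$, 3 and 4.

## S2. Relativistic scattering and the collision operator

Write $\Sigma=m_e^2+m_\chi^2$ and $g=g_\chi g_e$. The spin-averaged squared amplitude is [14]

$$
\overline{|\mathcal M|^2}=\frac{2g^2\left[(s_M-\Sigma)^2+(u_M-\Sigma)^2+2t_M\Sigma\right]}{(m_{A'}^2-t_M)^2}.
$$

For DM at rest and energy transfer $T$, we have $s_M-\Sigma=2m_\chi E$, $u_M-\Sigma=-2m_\chi(E-T)$ and $t_M=-2m_\chi T$. Hence

$$
\frac{d\sigma}{dT}=\frac{g^2m_\chi\left[E^2+(E-T)^2-T\Sigma/m_\chi\right]}{4\pi p_e^2(m_{A'}^2+2m_\chi T)^2},\qquad T\le\frac{2m_\chi p_e^2}{\Sigma+2m_\chi E}. \tag{S1}
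$$

Multiplying by $\rho_\chi/m_\chi$ and setting $T=yE$ gives Eq. (4), up to terms of order $\gamma^{-2}$. Electrons for which those terms matter emit negligibly in the infrared.

The numerator in Eq. (4) equals $\ell(y)=2(1-y/y_m)+y^2$. We set $\ell=0$ for $y>y_m$. Its moments are

$$
W=\int\ell\,dy=y_m+\frac{y_m^3}{3},\qquad J=\int y\ell\,dy=\frac{y_m^2}{3}+\frac{y_m^4}{4}. \tag{S2}
$$

The operator $\mathcal C$ is the rate of scattering out of $\gamma$ minus the rate into $\gamma$ from higher energies $\gamma(1+u)$. Put $v=1/(1+u)$ and $\Pi=(1+zu)^{-2}$. Acting on a power law,

$$
\mathcal L\gamma^{-k}=\gamma^{1-k}\left[(k-2)aB^2+\Gamma_0\Lambda_k\right],\qquad \Lambda_k(x,z)=\int_0^\infty\Pi\,[\ell(u)-h_k(u)]\,du, \tag{S3}
$$

$$
h_k=v^k\left[1+v^2-\frac{2v(1-v)}{x}\right]\Theta(x-1+v).
$$

A superscript $\infty$ will denote $x\to\infty$. In particular,

$$
\Lambda_k^0\equiv\Lambda_k(\infty,0)=\frac43-\frac1{k-1}-\frac1{k+1},
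$$

which equals $0$, $7/12$ and $4/5$ for $k=2,3,4$.

## S3. Bounds on the electron age

### S3.1 Comparison principle

The evolution $e^{-t\mathcal L}$ preserves positivity, and so does $\mathcal L^{-1}=\int_0^\infty e^{-t\mathcal L}dt$. A nonnegative steady population $\psi$ sustained by a source $\mathcal L\psi\ge N$ therefore satisfies $\psi\ge\mathcal L^{-1}N$. Conversely, $\mathcal L\psi\le N$ implies $\psi\le\mathcal L^{-1}N$ if no electrons enter from infinite energy. This last condition holds for $\psi\propto\gamma^{-4}$.

For Eq. (7), it thus suffices to show $\Lambda_4(x,0)\le4/5$. For Eq. (6), take

$$
\psi=\gamma^{-4}\left[1+\tfrac65(2x^{-1}+x^{-2})+2z+z^2\right].
$$

Every power in $\psi$ has $k\ge2$. Equation (S3) then gives $\mathcal L\psi\ge\gamma^{-3}(2aB^2+\Gamma_0S)$, where

$$
S(x,z)=\Lambda_4+\frac65\left(\frac{2\Lambda_5}{x}+\frac{\Lambda_6}{x^2}\right)+2z\Lambda_3+z^2\Lambda_2.
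$$

It remains to prove $S\ge4/5-8.2\eta$. We treat $z=0$ and $x=\infty$ first, then combine them.

### S3.2 Heavy mediator

Set $z=0$ and $\Phi=\Lambda_4+2\Lambda_5/x+\Lambda_6/x^2$, so that $5S=6\Phi-\Lambda_4$. The gain integrals are polynomial in $v$, because $du=-dv/v^2$.

For $x\ge1$ they cover $0<v<1$ and give

$$
\Lambda_k=W-\frac1{k-1}-\frac1{k+1}+\frac{2}{k(k+1)x}.
$$

Therefore

$$
\Phi=\frac45-\frac{7x^3-6x^2+17x-5}{105x^3(1+x)}\ge\frac45-\frac{13}{105(1+x)}.
$$

The inequality is equivalent to $(x-1)(6x^2+12x-5)\ge0$. Using $W\le4y_m/3$ and $1/x\le2/(1+x)$, we also find

$$
\Lambda_4\le\frac45-\frac{17}{15(1+x)}.
$$

Since $17/15>78/105$, these inequalities give $6\Phi-\Lambda_4\ge4$.

For $x<1$ the gain integrals cover $1-x<v<1$, and

$$
\Phi=\frac23+x^3\left[\frac1{3(1+x)}-\frac{7+2x+x^2}{105}\right],
$$

$$
\Lambda_4=x^3\left[\frac1{1+x}+\frac1{3(1+x)^3}-\frac56+\frac{3x}5-\frac{x^2}5\right].
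$$

It follows that

$$
\frac{6\Phi-\Lambda_4-4}{x^3}=\frac1{1+x}-\frac1{3(1+x)^3}+\frac{13}{30}-\frac{5x-x^2}{7}\ge\frac13+\frac{13}{30}-\frac47>0.
$$

In this range $\Lambda_4\le W\le13/24$. Thus $S(x,0)\ge4/5$ and $\Lambda_4(x,0)\le4/5$ for all $x$. This proves Eq. (7) and the heavy-mediator case of Eq. (6).

### S3.3 Finite mediator mass

First set $x=\infty$ and $k=2,3,4$. For $u\le1$ we have $\ell^\infty\ge2v^2\ge h_k^\infty$. For $u>1$ only the gain term remains. Define

$$
T_k=\int_1^\infty h_k^\infty du,\qquad P_k=\int_0^1(\ell^\infty-h_k^\infty)\,du=\Lambda_k^0+T_k.
$$

Let $\bar u_k$ be the mean of $u$ under the nonnegative weight defining $P_k$. Elementary integration gives:

| $k$ | $T_k$ | $P_k$ | $\bar u_k$ |
|---|---|---|---|
| 2 | 13/24 | 0.5417 | 0.567 |
| 3 | 9/64 | 0.7240 | 0.554 |
| 4 | 23/480 | 0.8479 | 0.542 |

All three means are below $4/7$. Since $\Pi$ is convex and decreasing, Jensen's inequality yields

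$$
\Lambda_k(\infty,z)\ge\frac{P_k}{(1+4z/7)^2}-\frac{T_k}{(1+z)^2}.
$$

Comparing polynomial coefficients shows that

$$
P_4+2zP_3+z^2P_2\ge(1+\tfrac47z)(0.84+0.94z),
$$

$$
(1+z)^2-(1+\tfrac47z)^2\ge\tfrac67z(1+\tfrac47z).
$$

Substituting $T_k=P_k-\Lambda_k^0$, we obtain

$$
(1+z)^2S(\infty,z)\ge\frac45+\frac{7z}{6}+\frac{6z}{7}(0.84+0.94z)\ge\frac45(1+z)^2.
$$

For general $x$ and $z$, three correction terms remain.

**The $k=4$ term.** From Eq. (S3),

$$
\Lambda_4(x,z)-\Lambda_4(x,0)-\Lambda_4(\infty,z)+\tfrac45=\int(1-\Pi)\left[(\ell^\infty-\ell)-(h_4^\infty-h_4)\right]du.
$$

We have $\ell^\infty\ge\ell$, $0\le h_4^\infty-h_4\le2uv^5/x$ and $1-\Pi\le2zu$. Since $\int_0^\infty u^2v^5du=1/12$, the right side is at least $-\eta/3$.

**The $k=5,6$ terms.** The bound $1-\Pi\le2zu$ gives $\Lambda_k(x,z)\ge\Lambda_k(x,0)-2zJ$. With $J\le7y_m^2/12$, their contribution to $S$ falls by at most

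$$
\frac{7z(2x+1)}{5(1+x)^2}\le\frac{14}{5}\eta.
$$

**The $k=2,3$ terms.** Because $h_k\le h_k^\infty$, we have $\Lambda_k(x,z)\ge\Lambda_k(\infty,z)-\int\Pi(\ell^\infty-\ell)\,du$. Moreover,

$$
(2+z)\Pi\le2+\frac1{4u},\qquad \int(\ell^\infty-\ell)\,du=\frac43-W\le\frac2x,
$$

$$
\int\frac{\ell^\infty-\ell}{u}\,du\le\frac{2y_m}{x}+2\ln\frac1{y_m}\le\frac4x.
$$

Their contribution therefore falls by at most $5\eta$.

Adding the three estimates gives

$$
S(x,z)\ge S(x,0)+S(\infty,z)-\frac45-\frac{122}{15}\eta\ge\frac45-8.2\eta.
$$

This completes the proof of Eq. (6). ∎

## S4. Mass- and mediator-dependent constraints

### S4.1 Maximizing over the field

Let $\beta=B/B_0$, and let $\xi$ be $1/x_1$ evaluated at $B_0$. Equation (8) gives Eq. (10) with

$$
K=\frac{4^{4/3}}{3}\max_{\beta>0}\left[\beta^{1/2}+6.02\,\xi\beta+4.15\,\xi^2\beta^{3/2}-\beta^2\right].
$$

The derivative divided by $\beta$ is decreasing, so the maximum is unique. For $B_0=70$ G, where $\gamma_1=230$, we find:

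| $m_\chi$ (keV) | 3 | 5 | 7 | 10 | 30 | 100 | 1000 |
|---|---|---|---|---|---|---|---|
| $\xi$ | 0.371 | 0.222 | 0.159 | 0.111 | 0.037 | 0.012 | 0.005 |
| $\beta$ at maximum | 1.88 | 1.07 | 0.82 | 0.67 | 0.48 | 0.42 | 0.41 |
| $K$ | 7.4 | 3.3 | 2.3 | 1.8 | 1.21 | 1.06 | 1.03 |

The 370 s column of Table I uses $B_0=40$ G, with $\xi\propto B_0^{1/2}$.

For Eq. (13) we use only $\Delta t\le\langle\bar t\rangle_{\nu_1}$. Here $\eta=0.029$ and $z(\gamma_1)=0.183\beta^{-1/2}$. Equation (6) becomes

$$
0.562\,\Gamma_0\le2.72\times10^{-5}\,\mathrm s^{-1}\left[0.047\beta^{-1/2}+0.365+0.979\beta^{1/2}+0.446\beta+0.049\beta^{3/2}-0.466\beta^2\right].
$$

For $B\ge0.2$ G the bracket has its maximum of 1.42 at $\beta=1.05$. Hence $\Gamma_0\le6.9\times10^{-5}\,\mathrm s^{-1}$, which gives Eq. (13).

### S4.2 Comparison with other searches

For DM at rest and a heavy mediator, the thermal cooling power scales as $\bar\sigma_{\chi e}\langle\gamma^2J\rangle/\mu_{\chi e}^2$. The M87* column of Table I holds this quantity at its value for 1 keV and $10^{-38}\,\mathrm{cm^2}$. We use the weight $\gamma^2e^{-\gamma/2.7}$, corresponding to the temperature at $5r_g$ in Ref. [14]. This is a one-zone estimate of their mass dependence.

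For scattering in a detector, exchange $m_\chi$ and $m_e$ in Eq. (S1). For relativistic DM this gives $d\sigma/dT\le g^2/(8\pi m_eT^2)$, and therefore

$$
\frac{\sigma(T>T_0)}{E_\chi}\le\frac{g^2}{8\pi m_eE_\chi}\left(\frac1{T_0}-\frac1{E_\chi}\right)\le\frac{g^2}{32\pi m_eT_0^2}.
$$

The Super-Kamiokande search has $T_0=100$ MeV and an exposure of $1.7\times10^{42}$ electron-seconds [29]. The strongest source in Ref. [9] is TXS 0506+056. Its jet has electron power $L_e=1.32\times10^{44}$ erg/s, Lorentz factor $\Gamma_B=20$ and distance $d_L=1835$ Mpc. Complete conversion into DM would give an energy flux of at most

$$
\frac{8\Gamma_B^2L_e}{4\pi d_L^2}=6.6\times10^{-7}\,\mathrm{GeV\,cm^{-2}s^{-1}}.
$$

At $g=3\times10^{-6}$ this yields at most 8 events, against a limit of 19. Above 1.33 GeV it yields fewer than 0.1 events, against limits of about 3.

For cosmic-ray electrons, Eq. (S1) bounds the production cross section by $g^2m_\chi E/(3\pi m_{A'}^4)$. An electron energy flux of $1\,\mathrm{GeV\,cm^{-2}s^{-1}}$ and a DM column of $10^{22}\,\mathrm{GeV\,cm^{-2}}$ then give a DM flux below $5\times10^{-8}\,\mathrm{cm^{-2}s^{-1}}$. The total detection cross section is at most $g^2/(4\pi m_{A'}^2)$. We thus estimate fewer than three recoils in the same exposure, summed over all energies and directions.

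### S4.3 Depletion by scattering

Each DM particle scatters at a rate of at most $\frac43\Gamma_0\langle\gamma\rangle n_em_\chi/\rho_\chi$. We take representative present-day values for the inner flow, $n_e=10^6\,\mathrm{cm^{-3}}$ and $\langle\gamma\rangle=30$. At the limits in Table I, the scattered fraction over 10 Gyr is about $10^{-3}$ at 7 keV and below 0.1 at every listed mass.

Much larger cross sections, or a much denser flow in the past, could erode the spike. Equation (10) would still hold, because it constrains the density present during the flare.
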